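\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\RRR}{\mathbf{R}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lis}{lis}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Forbidden positions, orbit harmonics, and Ulam's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

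\begin{abstract}
Let $\symm_n(\BBB)$ be the locus of $n\times n$ permutation matrices which avoid a board $\BBB$, and let $\RRR(\symm_n(\BBB))$ be its orbit harmonics ring. When $\BBB$ is empty, the Hilbert series of this ring counts permutations by longest increasing subsequence, so it is concentrated near degree $n-2\sqrt n$ by the theorem of Logan--Shepp and Vershik--Kerov. We extend this law to the perfect matchings of every $D$-regular bipartite graph: as $D\to\infty$, the Hilbert series is concentrated in degree $n-(2+o(1))\,n/\sqrt D$. For a large class of irregular boards, including all boards with at most $\theta n$ cells in each row and column for a fixed $\theta<1/3$, the degree of concentration is given by a convex program. The proof combines a random degeneration with an Alon--Boppana inequality for harmonic functions on matchings. For every board we also find the defining ideal and the exact Hilbert function below an explicit degree. This gives Tracy--Widom fluctuations for boards with boundedly many cells in each row and column.
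\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

A {\em board} is a subset $\BBB\subseteq[n]\times[n]$. We write $\symm_n(\BBB)$ for the set of permutation matrices with no $1$ in $\BBB$. These are the perfect matchings of the bipartite graph whose vertices are the rows and columns and whose edge set is
\[
E:=([n]\times[n])\setminus\BBB .
\]
The number $|\symm_n(\BBB)|$ is an arbitrary $0,1$-permanent, and orbit harmonics gives it a canonical $q$-analog. This paper determines where the coefficients of that $q$-analog are concentrated.

Let $\F$ be a field of characteristic zero and let $S:=\F[x_{i,j}:1\le i,j\le n]$. A finite set $\ZZZ\subseteq\F^{n\times n}$ has a vanishing ideal $\II(\ZZZ)\subseteq S$. The top-degree components of its elements generate a homogeneous ideal $\gr\II(\ZZZ)$, and the {\em orbit harmonics ring} is
\[
\RRR(\ZZZ):=S/\gr\II(\ZZZ).
\]
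The space of functions on $\ZZZ$ given by polynomials of degree $\le d$ has the same dimension as $\RRR(\ZZZ)_{\le d}$. In particular $\dim\RRR(\ZZZ)=|\ZZZ|$. For $\ZZZ=\symm_n(\BBB)$ and $d\le n$, the number $\dim\RRR(\ZZZ)_{\le d}$ is the rank of the inclusion matrix between matchings with $d$ edges and perfect matchings.

Let $I_n\subseteq S$ be generated by the row sums, the column sums, and the products of two (possibly equal) variables sharing a row or column. Write $\lis(w)$ for the length of a longest increasing subsequence of $w$, and $V^\lambda$ for the irreducible $\symm_n$-module indexed by $\lambda\vdash n$.

\begin{theorem}
\label{thm:rhoades}
{\em (Rhoades \cite{Rhoades})} We have $\gr\II(\symm_n)=I_n$. The piece $\RRR(\symm_n)_{n-k}$ is isomorphic to $\bigoplus_{\lambda_1=k}V^\lambda\otimes V^\lambda$ as an $(\symm_n\times\symm_n)$-module. Its dimension is the number of $w\in\symm_n$ with $\lis(w)=k$.
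\end{theorem}

Locating the bulk of $\RRR(\symm_n)$ is therefore Ulam's problem on the typical size of $\lis(w)$. Its answer $2\sqrt n$ was found by Logan and Shepp \cite{LS} and by Vershik and Kerov \cite{VK}. Liu, Ma, Rhoades, and Zhu \cite{LMRZ} proved analogs of Theorem~\ref{thm:rhoades} for involutions. Li, Liu, and Rhoades \cite{LLR} found the defining ideal and Hilbert series of $\RRR(\symm_n(\BBB))$ when $\BBB$ has at most one cell in each row and column, as for derangements. They asked about arbitrary boards \cite[Problem 4.3]{LLR} and proposed the defining ideal
\begin{equation}
J_\BBB:=I_n+\big(x_P \,:\, P\subseteq[n]\times[n]\text{ lies in no perfect matching of }E\big),
\end{equation}
where $x_P:=\prod_{(i,j)\in P}x_{i,j}$. One always has $J_\BBB\subseteq\gr\II(\symm_n(\BBB))$.

A general board has no symmetry, and we know of no statistic to replace $\lis$. The law of large numbers nevertheless survives. For regular graphs it depends on nothing but the degree.

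\begin{theorem}
\label{thm:regular}
For every $\varepsilon>0$ there are $c,D_0>0$ with the following property. If $\BBB$ allows exactly $D\ge D_0$ positions in each row and column, then
\[
\sum_{|k-2n/\sqrt D|\,>\,\varepsilon n/\sqrt D}\dim\RRR(\symm_n(\BBB))_{n-k}\ \le\ e^{-cn/\sqrt D}\cdot|\symm_n(\BBB)|.
\]
\end{theorem}

The case $D=n$ is the Logan--Shepp--Vershik--Kerov theorem, which thus gets a proof without tableaux or characters. No relation between $D$ and $n$ is required, and no expansion. The theorem applies equally to hypercubes, to projective planes, and to the possible next rows of a Latin rectangle with many rows missing.

For irregular graphs the constant changes. Adding to $\BBB$ the edges which lie in no perfect matching affects neither $\symm_n(\BBB)$ nor $J_\BBB$. After this is done, there is a unique doubly stochastic matrix $p$ with support $E$ such that $p_{ij}=u_iv_j$ on $E$ for some $u_i,v_j>0$ \cite{SK}. Define
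\begin{equation}
\label{eq:kappa}
\kappa(\BBB):=\min\Big\{\sum_i\alpha_i+\sum_j\beta_j\,:\,\alpha_i,\beta_j>0\text{ and }\alpha_i\beta_j\ge p_{ij}\text{ for all }(i,j)\in E\Big\}.
\end{equation}
We call a sequence of boards {\em diffuse} if the solution of this program is spread out, in the sense of Definition~\ref{def:diffuse}. Regular boards with $D\to\infty$ are diffuse. So are blow-ups of a fixed board, and arbitrary boards with at most $\theta n$ cells in each row and column for a fixed $\theta<1/3$. Our main results are the following.

\begin{enumerate}
\item For diffuse boards, the Hilbert series of $\RRR(\symm_n(\BBB))$ is concentrated in degree $n-(1+o(1))\kappa$, where $\kappa=\kappa(\BBB)$ (Theorem~\ref{thm:main}). The tails are exponentially small. The same concentration holds for all subloci of density $e^{-o(\kappa)}$.
\item For diffuse boards, the presentation proposed in \cite{LLR} is correct on this exponential scale, in the sense that $\dim S/J_\BBB=e^{o(\kappa)}|\symm_n(\BBB)|$.
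\item For every board, Theorem~\ref{thm:exact} gives $\gr\II(\symm_n(\BBB))$ and the Hilbert function exactly in degrees $d<n-1-\rho$. Here $\rho$ is at most the largest number of cells of $\BBB$ attacked by a rook standing in $\BBB$. When $\rho$ is bounded, the fluctuations of the Hilbert function are Tracy--Widom (Corollary~\ref{cor:tw}).
\end{enumerate}

The dual of $\RRR(\symm_n(\BBB))_{n-k}$ consists of harmonic functions on matchings which miss $k$ rows and $k$ columns. We degenerate these functions along a sparse random set of edges. Apart from a negligible error, they become harmonic functions on graphs of bounded degree with few short cycles. On such a graph an uncovered column moves along alternating paths as if on a tree, and the spectral radius of the tree bounds $k$ from below. This is the source of the factor $2$. Applied to random subsets of the rows and columns, the same bound restricts the location of the uncovered vertices. Counting the matchings which obey these restrictions gives the opposite bound.

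Two ingredients are borrowed. The test vector on the tree is the one behind the Alon--Boppana bound \cite{Nilli}. The final count sharpens the first moment argument of Hammersley \cite{Hammersley}, and our restrictions play the role of the ballot condition on shadow sets in \cite{Rhoades}. A different variational problem, for increasing subsequences of nonuniform random points, appears in \cite{DZ}.

{\bf Section~\ref{sec:Background}} covers harmonic functions, the constant $\kappa$, and permanents. {\bf Section~\ref{sec:Girth}} proves the inequality for graphs of large girth and carries out the random degeneration. {\bf Section~\ref{sec:Hilbert}} proves the limit theorem, and {\bf Section~\ref{sec:Exact}} proves the exact results. {\bf Section~\ref{sec:Conclusion}} lists open problems.

\section{Background}
\label{sec:Background}

All of our ideals are defined over $\mathbb Q$, so we may take $\F=\RR$. We abbreviate $\ZZZ:=\symm_n(\BBB)$. Until Section~\ref{sec:Exact} we assume that $\ZZZ\ne\varnothing$ and that every edge of $E$ lies in a perfect matching. The letter $i$ denotes a row and the letter $j$ denotes a column.

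\subsection{Harmonic functions}
A {\em hole} of a matching $P\subseteq E$ is a row or column not covered by $P$. Let $\MMM_k$ be the set of matchings with $n-k$ edges which extend to a perfect matching. A function on a set of matchings is always extended by zero to all other sets of edges.

Given $L\subseteq E$, we say that a function $h$ is {\em $L$-harmonic} if
\begin{equation}
\label{eq:row}
\sum_{j\,:\,(i,j)\in L}h(Q\cup\{(i,j)\})=0\qquad\text{for every matching $Q$ and every row hole $i$ of $Q$.}
\end{equation}
Exchanging rows and columns defines {\em $L$-coharmonic} functions. Let $W_k$ be the space of functions on $\MMM_k$ which are both $E$-harmonic and $E$-coharmonic.

\begin{lemma}
\label{lem:dual}
The ring $S/J_\BBB$ vanishes in degrees $>n$. For $\ZZZ'\subseteq\ZZZ$ and $0\le k\le n$ we have
\[
\dim\RRR(\ZZZ')_{n-k}\le\dim(S/J_\BBB)_{n-k}\le\dim W_k .
\]
\end{lemma}

\begin{proof}
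Each generator of $J_\BBB$ is the top component of a polynomial vanishing on $\ZZZ$. This gives the first inequality. The ring $S/J_\BBB$ is spanned by the $x_P$ with $P\in\bigcup_k\MMM_k$. A functional $\psi$ on its piece of degree $n-k$ is therefore determined by the function $h(P):=\psi(x_P)$. Applying $\psi$ to the product of $x_Q$ with a row or column sum shows that $h\in W_k$.
\end{proof}

\subsection{The constant $\kappa$}
In the variables $\log\alpha_i$ and $\log\beta_j$, the program \eqref{eq:kappa} is convex with linear constraints. Hence a feasible pair $(\alpha,\beta)$ is optimal if and only if there are multipliers $\varphi_{ij}\ge0$, supported on $E$, such that
\begin{equation}
\label{eq:flow}
\sum_j\varphi_{ij}=\alpha_i,\qquad\sum_i\varphi_{ij}=\beta_j,\qquad\text{and}\qquad \alpha_i\beta_j=p_{ij}\text{ whenever }\varphi_{ij}>0.
\end{equation}
In that case $\sum_i\alpha_i=\sum_j\beta_j=\kappa/2$.

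\begin{definition}
\label{def:diffuse}
A sequence of boards is {\em diffuse} if there are a constant $K$, numbers $D\to\infty$, and optimal triples $(\alpha,\beta,\varphi)$ such that for all $(i,j)\in E$,
\[
p_{ij}\ge (KD)^{-1},\qquad\alpha_i,\beta_j\le KD^{-1/2},\qquad\varphi_{ij}\le KD^{-3/2}.
\]
\end{definition}

For a diffuse sequence we have $p_{ij}\asymp1/D$ on $E$ and $\alpha_i,\beta_j\asymp D^{-1/2}$. All degrees in $E$ are $\asymp D$, and $\kappa\asymp n/\sqrt D$. In particular $\kappa\to\infty$ and $\kappa=o(n)$. The symbols $O(\cdot)$ and $\asymp$ hide constants depending only on $K$. The symbol $o(\cdot)$ and the word ``eventually'' refer to the sequence, with all other parameters fixed.

\begin{proposition}
\label{prop:examples}
The following sequences of boards are diffuse.
\begin{enumerate}
\item Boards allowing exactly $D\to\infty$ positions in each row and column. Here $\kappa=2n/\sqrt D$.
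\item Boards obtained from a fixed board $\BBB_0$ by replacing each position with an $m\times m$ block, where $m\to\infty$. Here $\kappa=\sqrt m\cdot\kappa(\BBB_0)$.
\item Boards with at most $\theta n$ cells in each row and column, where $\theta<1/3$ is fixed and $n\to\infty$. Here $\kappa=2\big(n+\sum_{(i,j)\in\BBB}u_iv_j\big)^{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) take $p=D^{-1}$, $\alpha=\beta=D^{-1/2}$, and $\varphi=D^{-3/2}$. For (2) take $D=m$ and multiply the data of $\BBB_0$ by these same powers of $D$.

In (3), every edge lies in a perfect matching by Hall's theorem. Normalize so that $\sum u_i=\sum v_j=:U$. Since $u_i\sum_{j:(i,j)\in E}v_j=1$, we have $u_i\ge1/U$, and likewise $v_j\ge1/U$. The same identities then give $u_i,v_j\le U/((1-\theta)n)$. So the forbidden cells of a row have $v$-weight at most $\theta'U$, where $\theta':=\theta/(1-\theta)<1/2$, and similarly for columns. It follows that $u_i,v_j\le2/U$ and $n\le U^2\le2n$.

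Give $(i,j)\in E$ the capacity $u_iv_j/((\frac12-\theta')U)$. Take a set of rows of weight $sU$ and a set of columns of weight $tU$ with $s+t>1$. By symmetry assume $t>1/2$. The capacity between these sets is at least $sU(t-\theta')/(\frac12-\theta')\ge(s+t-1)U$. By the max-flow min-cut theorem, some $\varphi$ within these capacities has margins $u$ and $v$. So we may take $(\alpha,\beta)=(u,v)$ and $D=n$. Finally, $U^2=n+\sum_\BBB u_iv_j$.
\end{proof}

For example, let $\BBB$ be a square of side $\theta n$ with $\theta\le1/2$. Solving \eqref{eq:kappa} gives $\kappa=2(1-\theta)\sqrt{n/(1-2\theta)}$ for $\theta\le1/3$, and $\kappa=4\sqrt{\theta n}$ for $\theta\ge1/3$.

From now until the end of Section~\ref{sec:Hilbert} we fix a diffuse sequence.

\subsection{Permanents}
All perfect matchings of $E$ have the same $p$-weight $\prod u_i\prod v_j$. By the van der Waerden inequality \cite{Egorychev,Falikman}, a doubly stochastic matrix has permanent at least $n!/n^n$. Thus
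\begin{equation}
\label{eq:vdw}
\per(p)\ge e^{-n}.
\end{equation}
The next upper bound follows Radhakrishnan's entropy proof \cite{Radhakrishnan} of Br\'egman's theorem.

\begin{lemma}
\label{lem:permanent}
If $a$ is an $m\times m$ matrix with entries in $[0,\delta]$ and $\delta\le1/2$, then
\[
\log\per(a)\le\sum_{i,j}a_{ij}-2m+O(m\delta\log(1/\delta)).
\]
\end{lemma}

\begin{proof}
Choose $w\in\symm_m$ with probability proportional to $\prod_i a_{i,w(i)}$. Then $\log\per(a)$ is the entropy of $w$ plus $\EE\sum_i\log a_{i,w(i)}$. Reveal the values $w(i)$ in decreasing order of independent uniform labels $\tau_i\in[0,1]$. Let $s_i$ be the sum of the $a_{ij}$ over the columns $j$ still unused when row $i$ is reached. The chain rule and Gibbs' inequality give $\log\per(a)\le\sum_i\EE\log s_i$.

Given $w$ and $\tau_i$, the mean of $s_i$ is at most $\delta+\tau_ir_i$, where $r_i:=\sum_ja_{ij}$. By concavity of the logarithm,
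\[
\EE\log s_i\le\int_0^1\Big(\log(\delta+\tau)+\frac{(r_i-1)\tau}{\delta+\tau}\Big)d\tau\le r_i-2+O(\delta\log(1/\delta)).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:count}
Fix $C\ge7$. Uniformly for $k\le C\kappa$ we have
\[
|\MMM_k|\le e^{o(\kappa)}\Big(\frac{e\kappa}{2k}\Big)^{2k}|\ZZZ|\le e^{\kappa+o(\kappa)}|\ZZZ|.
\]
Moreover, $\sum_{k>C\kappa}|\MMM_k|\le e^{-C\kappa}|\ZZZ|$ eventually.
\end{lemma}

\begin{proof}
Fix a set $I$ of $k$ rows and a set $J$ of $k$ columns, and write $p(I,J):=\sum_{I\times J}p_{ij}$. Deleting $I$ and $J$ from $p$ leaves entries with sum $n-2k+p(I,J)$. Note that $n\log D/D=o(\kappa)$. By Lemma~\ref{lem:permanent} and \eqref{eq:vdw}, the number of matchings with holes $I\cup J$ is at most
\[
|\ZZZ|\cdot e^{p(I,J)+o(\kappa)}\prod_{i\in I}u_i\prod_{j\in J}v_j .
\]
These matchings lie in $\MMM_k$ only if $I$ can be matched to $J$ in $E$. In that case $\prod_Iu_i\prod_Jv_j\le\prod_I\alpha_i\prod_J\beta_j$. Summing over $I$ and then over $J$ gives
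\[
|\MMM_k|\le|\ZZZ|\,e^{o(\kappa)}\,\frac{(\kappa/2)^k}{k!^2}\,\max_J\Big(\sum_i\alpha_ie^{p(\{i\},J)}\Big)^k .
\]
The numbers $p(\{i\},J)$ lie in $[0,1]$ and add up to $k$. So the inner sum is at most $\kappa/2+2k\max\alpha_i$, and it is also at most $e\kappa/2$. Now use $k!\ge(k/e)^k$. The first estimate proves the claim for $k\le C\kappa$. The second gives $|\MMM_k|\le e^{o(\kappa)-2k}|\ZZZ|$ for $k\ge7\kappa$.
\end{proof}

\section{Girth, degeneration, and sampling}
\label{sec:Girth}

The goal of this section is Proposition~\ref{prop:few-holes}. It says that few harmonic functions are supported on matchings with few holes in a random set of columns.

\subsection{Graphs of large girth}
Let $H$ be a bipartite graph with $N$ rows and $N+k$ columns. We call $k$ the {\em excess} of $H$. We say that $H$ is {\em harmonic} if there is a nonzero function on the matchings of $H$ covering all rows which satisfies \eqref{eq:row}, with $L$ the edge set of $H$.

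\begin{lemma}
\label{lem:delete}
Let $v$ be a vertex of a harmonic graph. By deleting $v$ and at most one other vertex, we can obtain a harmonic graph whose excess is no larger.
\end{lemma}

\begin{proof}
Let $h\ne0$ be harmonic. If a matching in the support of $h$ covers $v$ by an edge $e$, delete both ends of $e$ and use the function $P\mapsto h(P\cup\{e\})$. Otherwise $v$ is a column which $h$ never uses, and we delete $v$ alone.
\end{proof}

\begin{lemma}
\label{lem:girth}
Let $\ell\ge1$, and let $H$ be a harmonic graph with $N$ rows and excess $k$. Suppose that $H$ has maximum degree $\le\Delta$, at least $(1-\delta)\Delta N$ edges, and no cycle of length $\le4\ell$. Then
\[
k\ \ge\ \frac{2N}{\sqrt\Delta}\Big(1-\frac1\ell-\ell\delta-\frac{3\ell}{\sqrt\Delta}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $k\le2N/\sqrt\Delta$. In this proof $P$, $P'$, and $Q$ denote matchings of $H$ covering all rows. Let $h$ be harmonic with $\sum_Qh(Q)^2=1$.

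A {\em $P$-path of length $t$} is a path $\pi=(j_0,i_1,j_1,\dots,i_t,j_t)$ in $H$ such that $(i_s,j_s)\in P$ for $1\le s\le t$. If $j_0$ is a hole of $P$, the symmetric difference $P\triangle\pi$ is a matching in which the hole has moved to $j_t$. For $0\le t\le\ell$, define a function $f_t$ on pairs $(P,j)$, where $j$ is a hole of $P$, by
\[
f_t(P,j):=\sum_\pi h(P\triangle\pi).
\]
The sum runs over the $P$-paths of length $t$ starting at $j$. Let $a_t(Q)$ count the $Q$-paths of length $t$ starting at a covered column, and let $b_t(Q)$ count those starting at a hole. We claim that, for the standard inner product,
\begin{equation}
\label{eq:gram}
\langle f_s,f_t\rangle=
\begin{cases}
\ \ \,\sum_Qh(Q)^2\,b_s(Q)&\text{if }t=s,\\
-\sum_Qh(Q)^2\,a_s(Q)&\text{if }t=s+1,\\
\ \ \,0&\text{if }t\ge s+2.
\end{cases}
\end{equation}

Let $s\le t$. The inner product is the sum of $h(P')h(Q)$ over triples $(P,\pi',\pi)$. Here $\pi'$ and $\pi$ are $P$-paths of lengths $s$ and $t$ from a common hole, $P':=P\triangle\pi'$, and $Q:=P\triangle\pi$. The reverse of $\pi$ is a $Q$-path starting at a hole. So the terms with $\pi'=\pi$ add up to $\sum_Q h(Q)^2b_s(Q)$.

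Suppose that $\pi'\ne\pi$. By the girth assumption $\pi'\cup\pi$ is a tree, and the last row $i_t$ of $\pi$ is not on $\pi'$. Group together the terms which have the same $Q$, the same $\pi'$, and the same $\pi$ apart from its last column $j_t$. By the girth assumption again, within a group $j_t$ runs over all holes of $Q$ adjacent to $i_t$.

The matching $R:=P'\setminus\{(i_t,j_t)\}$ is constant on the group. Its column holes are those of $Q$ together with the last column $j'$ of $\pi'$. Apply \eqref{eq:row} to $R$ and $i_t$. If $j'$ is not adjacent to $i_t$, the group sums to zero. By the girth assumption, $j'$ is adjacent to $i_t$ only if $j'=j_{t-1}$. This means that $t=s+1$ and that $\pi$ extends $\pi'$. The one term of \eqref{eq:row} missing from the group is then $h(R\cup\{(i_t,j')\})=h(Q)$, so the group sums to $-h(Q)^2$. Reversing $\pi'$ identifies these groups with the $Q$-paths of length $s$ starting at a covered column. This proves \eqref{eq:gram}.

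Clearly $b_s(Q)\le k\Delta^s$. To bound $a_s(Q)$, form the digraph on the $N$ covered columns whose arcs are the $Q$-paths of length one between them. Its indegrees and outdegrees are at most $\Delta$. Its number of arcs is at least
\[
(1-\delta)\Delta N-N-k\Delta\ge(1-\eta)\Delta N,\qquad\text{where }\eta:=\delta+3/\sqrt\Delta .
\]
Add at most $\eta\Delta N$ arcs, allowing loops and repeats, to make it $\Delta$-regular. Of the $N\Delta^s$ walks of length $s$, at most $s\eta N\Delta^s$ use an added arc. The others are $Q$-paths, by the girth assumption. Thus $a_s(Q)\ge(1-\ell\eta)N\Delta^s$, and \eqref{eq:gram} gives
\[
0\le\Big\|\sum_{t=0}^\ell\Delta^{-t/2}f_t\Big\|^2\le(\ell+1)k-2\ell(1-\ell\eta)\frac N{\sqrt\Delta}.\qedhere
\]
\end{proof}

\subsection{Degeneration}
The next lemma lets us discard edges without losing dimension.

\begin{lemma}
\label{lem:degenerate}
Let $L'\subseteq L\subseteq E$. Let $W$ be a space of $L$-harmonic functions supported on a set $\mathcal P$ of matchings. There are spaces $W^{(a)}$ of $L'$-harmonic functions, supported on $\{P\in\mathcal P:|P\cap L'|=a\}$, such that $\dim W=\sum_a\dim W^{(a)}$.

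If $L'$ consists of all edges meeting some set of columns and the functions in $W$ are $E$-coharmonic, then so are the functions in $W^{(a)}$.
\end{lemma}

\begin{proof}
Take the functions in $W$ which vanish on all $P$ with $|P\cap L'|<a$. Let $W^{(a)}$ be the space of their restrictions to $\{P:|P\cap L'|=a\}$. These spaces are the quotients of a filtration of $W$, so their dimensions add up to $\dim W$.

We only need to check \eqref{eq:row} for $L'$ when $|Q\cap L'|=a-1$. It follows from \eqref{eq:row} for $L$, because the terms with $(i,j)\in L\setminus L'$ vanish. For the last claim, note that all matchings in a given coharmonic equation cover the same columns.
\end{proof}

\subsection{Sampling}
We will keep each edge with probability proportional to
\[
\gamma_{ij}:=\varphi_{ij}/p_{ij}=O(D^{-1/2}).
\]
Set $\gamma_{ij}:=0$ outside $E$. By \eqref{eq:flow},
\begin{equation}
\label{eq:gamma}
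\sum_j\gamma_{ij}\beta_j=\sum_i\alpha_i\gamma_{ij}=1,\qquad\sum_jp_{ij}\gamma_{ij}=\alpha_i,\qquad\sum_ip_{ij}\gamma_{ij}=\beta_j .
\end{equation}
For a matching $P$ and a vertex $v$, let $\gamma_P(v)$ be the value of $\gamma$ on the edge of $P$ at $v$, or zero if $v$ is a hole. Put
\[
\sigma_P(i):=\sum_j\gamma_{ij}\gamma_P(j)\qquad\text{and}\qquad\sigma_P(j):=\sum_i\gamma_{ij}\gamma_P(i).
\]
These numbers are $O(1)$. We call $P$ {\em $\eta$-typical} if $\sum_v|\sigma_P(v)-1|\le\eta n$, where $v$ runs over all $2n$ vertices. For a regular graph and $P\in\MMM_k$ this sum equals $2k$, so the next lemma is needed only for irregular graphs.

\begin{lemma}
\label{lem:typical}
Fix $\eta,C>0$. There is $c>0$ such that eventually, for all $k\le C\kappa$, at most $e^{-cn}|\ZZZ|$ elements of $\MMM_k$ fail to be $\eta$-typical.
\end{lemma}

\begin{proof}
Completing $P\in\MMM_k$ to a perfect matching changes $\sum_v|\sigma_P(v)-1|$ by $O(k)=o(n)$. A perfect matching contains $\binom nk=e^{o(n)}$ elements of $\MMM_k$. By symmetry, it therefore suffices to show that a uniform $P\in\ZZZ$ satisfies $\sum_i|\sigma_P(i)-1|>\eta n/3$ with exponentially small probability. Call such a $P$ bad.

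Put $z_j:=\sqrt D\,(\gamma_P(j)-\beta_j)=O(1)$ and $T:=\gamma/\sqrt D$. By \eqref{eq:gamma} we have $\sigma_P(i)-1=(Tz)_i$. The matrix $T$ has operator norm $O(1)$, and the sum of the squares of its entries is $O(n/D)$. So the right singular vectors with singular value above $D^{-1/4}$ span a space of dimension $o(n)$. If $P$ is bad, the projection of $z$ to this space has norm at least $c_1\sqrt n$ for a constant $c_1>0$.

Take a $\frac12$-net of size $e^{o(n)}$ in the unit sphere of this space. Erasing the coordinates of a unit vector which exceed $A/\sqrt n$ in absolute value changes its inner product with $z$ by $O(\sqrt n/A)$. Choose a large constant $A$, erase these coordinates, and rescale. We obtain $e^{o(n)}$ vectors $\xi\in[-1,1]^n$ and a constant $c_2>0$ such that each bad $P$ has $\langle\xi,z\rangle\ge c_2n$ for one of them.

For $0<\lambda\le1$, let $a_{ij}:=p_{ij}\exp(\lambda\xi_j\sqrt D(\gamma_{ij}-\beta_j))$. By \eqref{eq:gamma}, the column sums of $a$ are $1+O(\lambda^2)$. Lemma~\ref{lem:permanent} and \eqref{eq:vdw} give
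\[
\EE\,e^{\lambda\langle\xi,z\rangle}=\per(a)/\per(p)\le\exp(O(\lambda^2n)+o(n)).
\]
Markov's inequality with a small fixed $\lambda$ and a union bound over $\xi$ finish the proof.
\end{proof}

Fix $t\in(0,1]$ and $M>0$. Let $X$ contain each column independently with probability $t$, and let $E_X$ be the set of edges meeting $X$. Independently {\em mark} each edge $e\in E$ with probability $\sqrt{M/t}\cdot\gamma_e$, which is eventually less than $1$. Let $L$ be the set of marked edges in $E_X$.

For a matching $P$, define a graph $H(P)$ as follows. Its vertices are the ends of the edges in $P\cap L$ together with the holes of $P$ in $X$. Its edges are all edges of $L$ between these vertices. The excess of $H(P)$ is the number of holes of $P$ in $X$.

\begin{lemma}
\label{lem:sample}
Fix $t\in(0,1]$ and $\varepsilon,\Lambda>0$. There are $\eta,M>0$ such that eventually the following holds for every $\eta$-typical matching $P$. The probability that $H(P)$ is harmonic with excess less than $(1-\varepsilon)\sqrt t\,\kappa$ is at most $e^{-\Lambda\kappa}$.
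\end{lemma}

\begin{proof}
Choose an integer $\ell>4/\varepsilon$. Then choose $\delta$ small compared with $\varepsilon/\ell$, then $\eta$ small compared with $\delta^2$, and finally $M$ large. Put
\[
N:=\sqrt{Mt}\cdot\kappa/2\qquad\text{and}\qquad\Delta:=\lfloor(1+\delta)M\rfloor,
\]
so that $2N/\sqrt M=\sqrt t\,\kappa$.

The edges $e\in P$ lie in $L$ independently, with probabilities $\sqrt{Mt}\,\gamma_e$. By \eqref{eq:gamma} and typicality, $\sum_{e\in P}\gamma_e=\sum_i\alpha_i\sigma_P(i)=(1+O(\eta))\kappa/2$. Hence $\EE|P\cap L|=(1+O(\eta))N$.

For $Q\subseteq P\cap L$, let $H[Q]$ be the subgraph of $H(P)$ induced on the ends of $Q$, and put $H_0:=H[P\cap L]$. Call $Q$ {\em good} if $H[Q]$ has maximum degree $\le\Delta$ and no cycle of length $\le4\ell$. Let $Y$ be the largest number of edges of $H[Q]$ over good sets $Q$.

{\bf Step 1:} {\em We have $\EE Y\ge(1-\delta)MN$.}

Condition on an edge $e\in P$ lying in $L$, and let $v$ be an end of $e$. The degree of $v$ in $H_0$ is one plus a sum of independent indicators, one for each other edge of $P$. The mean of this sum is $M\sigma_P(v)-M\gamma_e^2=M\sigma_P(v)-o(1)$. Call the edges of $H_0$ outside $P$ {\em links}. The expected number of links is therefore $(1+O(\eta))MN$. We obtain a good set by discarding elements of $P\cap L$ in three rounds.

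First discard those with an end $v$ such that $\sigma_P(v)>1+\delta/2$. At most $2\eta n/\delta$ edges of $P$ have such an end, so we lose $O(\eta/\delta)MN$ links on average.

Next discard those with an end of degree $>\Delta$ in $H_0$. Condition on the presence of a given link between two survivors $e,e'$ of the first round. The degree of each end of $e$ or $e'$ is at most $2$ plus a sum of independent indicators with mean at most $(1+\delta/2)M$. By Chebyshev's inequality the link is lost with probability $O(1/(\delta^2M))$.

Finally, discard those with an end on a cycle of $H_0$ of length $\le4\ell$. After the edges of $P$ are contracted, such an element $e$ lies on a cycle made of $m$ links, for some $2\le m\le4\ell$. There are $O(D)^{m-1}$ candidates for this cycle. Each candidate requires $m$ links and $m-1$ further edges of $P$ to be marked. So, given $e\in L$, the expected number of these cycles is at most a constant (depending on $K,M,t,\ell$) times $D^{m-1}D^{-(2m-1)/2}=D^{-1/2}$. This round discards $o(N)$ elements on average, and each costs at most $2\Delta$ links. Step 1 follows.

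{\bf Step 2:} {\em With probability at least $1-e^{-\Lambda\kappa}$ we have}
\begin{equation}
\label{eq:event}
Y\ge(1-2\delta)MN\qquad\text{and}\qquad|P\cap L|\le(1+\delta)N.
\end{equation}

Order the edges of $P$. At the step for $e$, reveal whether the column of $e$ is in $X$ and whether $e$ is marked. Also reveal the marks on the edges joining the ends of $e$ to the ends of earlier edges. Let $Y_e$ be defined like $Y$, but using only sets $Q$ which avoid $e$. Then $Y_e$ does not depend on what is revealed at this step, and $0\le Y-Y_e\le2\Delta\cdot\mathbf 1_{e\in L}$.

So, given the past, the increment of the Doob martingale of $Y$ has the form $g-\EE g$ with $0\le g\le2\Delta\cdot\mathbf 1_{e\in L}$. For $g\ge0$ and $\lambda\ge0$ one has $\EE e^{-\lambda(g-\EE g)}\le\exp(\lambda^2\EE g^2/2)$. Multiplying these bounds and optimizing $\lambda$ gives
\[
\Pr[Y\le\EE Y-\delta MN]\le\exp\Big(-\frac{(\delta MN)^2}{8\Delta^2\,\EE|P\cap L|}\Big)\le e^{-\delta^2N/64}.
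\]
Chernoff's inequality gives the same bound for $\Pr[|P\cap L|>(1+\delta)N]$. Since $N=\sqrt{Mt}\,\kappa/2$, Step 2 follows once $M$ is large.

{\bf Step 3:} {\em If \eqref{eq:event} holds and $H(P)$ is harmonic, its excess is at least $(1-\varepsilon)\sqrt t\,\kappa$.}

We may assume that the excess is at most $\sqrt t\,\kappa\le\delta N$. Let $Q$ be a good set attaining $Y$. Then $|Q|\ge Y/\Delta\ge(1-3\delta)N$, so at most $9\delta N$ vertices of $H(P)$ lie outside $H[Q]$. Remove them using Lemma~\ref{lem:delete}. The result is a harmonic induced subgraph of $H[Q]$ which misses at most $9\delta N$ vertices of $H[Q]$. Its number $N'$ of rows satisfies $(1-12\delta)N\le N'\le(1+\delta)N$. It has at least $Y-9\delta N\Delta\ge(1-13\delta)\Delta N'$ edges. By Lemma~\ref{lem:girth}, its excess, and hence that of $H(P)$, is at least
\[
\frac{2N'}{\sqrt\Delta}\Big(1-\frac1\ell-13\ell\delta-\frac{3\ell}{\sqrt\Delta}\Big)\ge(1-\varepsilon)\frac{2N}{\sqrt M}.\qedhere
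\]
\end{proof}

\begin{proposition}
\label{prop:few-holes}
Fix $t\in(0,1]$ and $\varepsilon,C,\Lambda>0$. Let $X$ contain each column independently with probability $t$. Let $U_k(X)$ be the space of $E_X$-harmonic functions supported on the matchings in $\MMM_k$ with fewer than $(1-\varepsilon)\sqrt t\,\kappa$ holes in $X$. Eventually, for all $k\le C\kappa$,
\[
\EE\dim U_k(X)\le e^{-\Lambda\kappa}|\ZZZ|.
\]
The same holds with rows and columns exchanged.
\end{proposition}

\begin{proof}
Take $\eta$ and $M$ from Lemma~\ref{lem:sample}, with $\Lambda+2$ in place of $\Lambda$, and sample $L\subseteq E_X$. Lemma~\ref{lem:degenerate} replaces $U_k(X)$ by a space of $L$-harmonic functions with the same dimension and the same restriction on supports.

Suppose that $h$ lies in this space and $h(P)\ne0$. Consider the function $P'\mapsto h((P\setminus L)\cup P')$ on the matchings of $H(P)$ covering all rows. It is nonzero at $P\cap L$. The columns of $H(P)$ are exactly the columns in $X$ left uncovered by $P\setminus L$, so this function satisfies \eqref{eq:row} for $H(P)$. Thus $H(P)$ is harmonic.

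It follows that $\dim U_k(X)$ is at most the number of $P\in\MMM_k$ for which $H(P)$ is harmonic with excess less than $(1-\varepsilon)\sqrt t\,\kappa$. By Lemmas~\ref{lem:typical} and~\ref{lem:sample}, the mean of this number is at most $e^{-cn}|\ZZZ|+e^{-(\Lambda+2)\kappa}|\MMM_k|$. Now apply Lemma~\ref{lem:count} and $\kappa=o(n)$. The last claim holds because Definition~\ref{def:diffuse} is symmetric in rows and columns.
\end{proof}

\section{The Hilbert series}
\label{sec:Hilbert}

For $c\ge1$ put
\[
\Phi(c):=2c\arccosh(c)-2\sqrt{c^2-1}.
\]
This function is strictly increasing, and $\Phi(1)=0$. Set $\Phi(c):=0$ for $c\le1$. The function $\Phi$ enters through the following ballot estimate.

\begin{lemma}
\label{lem:ballot}
Let $0<\varepsilon<1$, and let $T$ be a positive integer with $(1+\log T)/T\le\varepsilon$. Let $\pi_k$ be the probability that, among $k$ independent uniform points of $[0,1]$, at least $(1-\varepsilon)\kappa s/T$ lie in $[0,(s/T)^2]$ for each $s=1,\dots,T$. Then
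\[
\Big(\frac{e\kappa}{2k}\Big)^{2k}\pi_k^2\le\exp\big(-\Phi(k/\kappa)\kappa+4\varepsilon\kappa\big).
\]
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_k$ be the square roots of the points. For $\theta\ge1$ put $g(y):=\max(1,1/(\theta y))$. Each $y_a$ has density $2y$, so $\EE\,g(y_a)=1+\theta^{-2}$. On the event in question,
\[
\sum_a\log g(y_a)=\int_0^{1/\theta}\#\{a:y_a\le y\}\frac{dy}y\ge(1-\varepsilon)\kappa\int_0^{1/\theta}\max\Big(0,1-\frac1{Ty}\Big)dy\ge\frac\kappa\theta-2\varepsilon\kappa .
\]
By Markov's inequality, $\pi_k\le(1+\theta^{-2})^k\exp(-\kappa/\theta+2\varepsilon\kappa)$. If $k\ge\kappa$, the lemma follows by choosing $\theta$ with $\theta+\theta^{-1}=2k/\kappa$. If $k\le\kappa$, choose $\theta=1$ and use $(e\kappa/k)^k\le e^\kappa$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\BBB$ run through a diffuse sequence of boards, and let $\kappa=\kappa(\BBB)$. Let $A$ be either $\RRR(\symm_n(\BBB))$ or $S/J_\BBB$.
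\begin{enumerate}
\item For all fixed $\varepsilon,\Lambda>0$, eventually
\[
\sum_{k<(1-\varepsilon)\kappa}\dim A_{n-k}\le e^{-\Lambda\kappa}\cdot|\symm_n(\BBB)|.
\]
\item For all fixed $c>1$,
\[
\sum_{k\ge c\kappa}\dim A_{n-k}\le e^{-\Phi(c)\kappa+o(\kappa)}\cdot|\symm_n(\BBB)|.
\]
\item We have $\dim S/J_\BBB=e^{o(\kappa)}\cdot|\symm_n(\BBB)|$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dual} it suffices to bound $\dim W_k$. Summing over $O(\kappa)$ values of $k$ only costs a factor $e^{o(\kappa)}$. So (1) is the case $t=1$ of Proposition~\ref{prop:few-holes}.

For (2) and (3), fix $\varepsilon$ and $T$ as in Lemma~\ref{lem:ballot}, fix $C\ge7$, and let $k\le C\kappa$. Give every row and every column an independent uniform label in $[0,1]$. Let $X_s$ be the set of columns with label at most $(s/T)^2$. Say that a matching {\em passes test $s$} if it has at least $(1-\varepsilon)\kappa s/T$ holes in $X_s$.

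Starting with the space $W_k$, do the following for $s=T,T-1,\dots,1$. Apply Lemma~\ref{lem:degenerate} with $L'=E_{X_s}$. The resulting pieces $W^{(a)}$ are indexed by the number of holes in $X_s$. Discard the pieces which fail test $s$, and continue with the direct sum of the others. The discarded pieces span a subspace of $U_k(X_s)$, where $t=(s/T)^2$. The space which remains is $E_{X_s}$-harmonic, so the next step applies to it.

After these $T$ steps we have a space of functions supported on matchings which pass all the tests. By Lemma~\ref{lem:degenerate}, these functions are still $E$-coharmonic. We may therefore repeat the procedure with rows and columns exchanged. The final space is supported on matchings which pass all tests for both rows and columns. A given $P\in\MMM_k$ does so with probability $\pi_k^2$.

Take expectations and apply Proposition~\ref{prop:few-holes} with $\Lambda=C$. Together with Lemmas~\ref{lem:count} and~\ref{lem:ballot}, this gives
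\[
\dim W_k\le\pi_k^2\,|\MMM_k|+2Te^{-C\kappa}|\ZZZ|\le\big(e^{-\Phi(k/\kappa)\kappa+4\varepsilon\kappa+o(\kappa)}+2Te^{-C\kappa}\big)|\ZZZ|
\]
uniformly for $k\le C\kappa$. By Lemma~\ref{lem:count}, the spaces $W_k$ with $k>C\kappa$ have total dimension at most $e^{-C\kappa}|\ZZZ|$. Since $C$ is arbitrarily large and $\varepsilon$ is arbitrarily small, this proves (2) and the upper bound in (3). The lower bound $\dim S/J_\BBB\ge|\ZZZ|$ follows from Lemma~\ref{lem:dual}.
\end{proof}

When $\BBB=\varnothing$, part (2) is Kim's bound \cite{Kim} on the upper tail of $\lis$. Sepp\"al\"ainen \cite{Seppalainen} showed that this bound has the correct exponent, so $\Phi$ cannot be increased in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Take $c=\Phi(1+\varepsilon)/2$. If no $D_0$ worked, there would be a sequence of counterexamples with $D\to\infty$. By Proposition~\ref{prop:examples}, this sequence is diffuse with $\kappa=2n/\sqrt D$. This contradicts parts (1) and (2) of Theorem~\ref{thm:main}.
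\end{proof}

By Lemma~\ref{lem:dual}, the exponential tail bounds in Theorem~\ref{thm:main} pass to subloci.

\begin{corollary}
\label{cor:subloci}
Let $\BBB$ run through a diffuse sequence, and let $\ZZZ'\subseteq\symm_n(\BBB)$ be any subsets with $|\ZZZ'|=e^{-o(\kappa)}|\symm_n(\BBB)|$. For every $\varepsilon>0$,
\[
\sum_{|k-\kappa|\le\varepsilon\kappa}\dim\RRR(\ZZZ')_{n-k}=(1-o(1))\,|\ZZZ'|.
\]
\end{corollary}

\section{Presentation and fluctuations}
\label{sec:Exact}

In this section $\BBB$ is an arbitrary board. Two distinct cells {\em attack} each other if they share a row or column. Let $\rho$ be the largest adjacency eigenvalue of the attack graph on the cells of $\BBB$. A {\em rook placement} is a set of pairwise nonattacking cells. Let $r_s$ be the number of rook placements $Q\subseteq\BBB$ with $|Q|=s$.

Fix $m\ge1$, and attach a copy of $V=\RR^m$ to each row and a copy of $V^*$ to each column. For a rook placement $Q$, let $T_Q$ be the tensor product of the spaces attached to the rows and columns missed by $Q$. For $e\in Q$, let $\iota_e:T_Q\to T_{Q-e}$ insert the identity tensor of $V\otimes V^*$ at the row and column of $e$. With the usual Koszul signs, the maps $\iota_e$ make
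\[
C_s:=\bigoplus_{Q\subseteq\BBB,\ |Q|=s}T_Q
\]
into a complex $(C_\bullet,\partial)$ of $GL(V)$-modules. We study it through its Laplacian, in the style of Garland \cite{Garland}.

\begin{lemma}
\label{lem:laplacian}
If $m>\rho$, then $H_s(C_\bullet)=0$ for all $s\ge1$.
\end{lemma}

\begin{proof}
For the standard inner products, $\iota_e^*$ is contraction. We have $\iota_e^*\iota_e=m$. If $e$ and $e'$ attack, then $\iota_{e'}^*\iota_e$ relabels one tensor factor, so it is an isometry. If $e\ne e'$ do not attack, then $\iota_e$ and $\iota_{e'}^*$ commute.

Consider the blocks of $\partial^*\partial+\partial\partial^*$ on $C_s$. Each diagonal block is $sm$ plus a positive semidefinite operator. The other blocks go from $T_Q$ to some $T_{Q-e+e'}$. If $e$ and $e'$ do not attack, the two summands of the Laplacian cancel on this block. If they attack, only $\partial^*\partial$ contributes, and the block has norm $1$.

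The graph which joins $Q$ to $Q-e+e'$ for attacking $e,e'$ has largest eigenvalue at most $s\rho$. To see this, view a function on rook placements as a symmetric function on the $s$-th Cartesian power of the attack graph. So the Laplacian is at least $s(m-\rho)>0$.
\end{proof}

\begin{theorem}
\label{thm:exact}
Let $\BBB$ be any board and let $0\le d<n-1-\rho$. The ideals
\[
\gr\II(\symm_n(\BBB)),\qquad J_\BBB,\qquad\text{and}\qquad I_n+(x_{i,j}:(i,j)\in\BBB)
\]
agree in degree $d$. Furthermore,
\begin{equation}
\label{eq:rook}
\dim\RRR(\symm_n(\BBB))_{\le d}=\sum_{s\ge0}(-1)^s\,r_s\cdot\#\{w\in\symm_{n-s}:\lis(w)\ge n-d\}.
\end{equation}
\end{theorem}

\begin{proof}
For a rook placement $Q\subseteq\BBB$, let $G_Q$ be the space of functions on the permutation matrices containing $Q$. These matrices form a copy of $\symm_{n-|Q|}$. Extension by zero, with Koszul signs, makes $G_s:=\bigoplus_{|Q|=s}G_Q$ into a complex. It is the direct sum over $w\in\symm_n$ of the augmented chain complexes of the simplices on the vertex sets $w\cap\BBB$. So its only homology is $H_0$, which is the space of functions on $\symm_n(\BBB)$. Let $F_s\subseteq G_s$ consist of the functions of degree $\le d-s$. Extension by zero is multiplication by a variable, so $F_\bullet$ is a subcomplex.

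Put $m:=n-d-1>\rho$. Map $G_Q$ to $T_Q$ by sending the indicator function of $w$ to $\mathrm{sign}(w)$ times the product of the identity tensors over the cells of $w\setminus Q$. This is a chain map. By Schur--Weyl duality, its image is the space of $GL(V)$-invariants, and its kernel is the sum of the $V^\lambda\otimes V^\lambda$ with $\lambda_1>m$. By Theorem~\ref{thm:rhoades}, this kernel consists of the functions of degree $\le d-|Q|$.

Hence $G_\bullet/F_\bullet$ is a direct summand of $C_\bullet$. By Lemma~\ref{lem:laplacian} it has no homology in positive degrees. The long exact sequence shows that $F_\bullet$ has none either, and that $H_0(F_\bullet)\to H_0(G_\bullet)$ is injective. The image of this map is the space of functions of degree $\le d$ on $\symm_n(\BBB)$. Taking Euler characteristics gives \eqref{eq:rook}.

Now let $f\in\II(\symm_n(\BBB))$ have degree $d$. By injectivity, $f$ agrees on $\symm_n$ with a sum $\sum_{(i,j)\in\BBB}x_{i,j}g_{i,j}$ in which $\deg g_{i,j}\le d-1$. Since $\gr\II(\symm_n)=I_n$, the top component of $f$ lies in $I_n+(x_{i,j}:(i,j)\in\BBB)$. This ideal is contained in $J_\BBB\subseteq\gr\II(\symm_n(\BBB))$, so all three agree in degree $d$.
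\end{proof}

The boards of \cite{LLR} are those with $\rho=0$. The range of degrees cannot be enlarged in general. An $a\times b$ rectangle with $a+b=n\ge3$ has $\rho=n-2$, and for it the first and third ideals differ in degree $1$.

Let $F_{\mathrm{TW}}$ be the GUE Tracy--Widom distribution function. Baik, Deift, and Johansson \cite{BDJ} proved that a uniform $w\in\symm_n$ satisfies $\Pr[\lis(w)\le2\sqrt n+zn^{1/6}]\to F_{\mathrm{TW}}(z)$.

\begin{corollary}
\label{cor:tw}
Fix $b$, and suppose that $\BBB$ has at most $b$ cells in each row and column. For every real $z$, as $n\to\infty$,
\[
\frac1{|\symm_n(\BBB)|}\sum_{k\le2\sqrt n+zn^{1/6}}\dim\RRR(\symm_n(\BBB))_{n-k}\longrightarrow F_{\mathrm{TW}}(z).
\]
\end{corollary}

\begin{proof}
Put $m:=\lfloor2\sqrt n+zn^{1/6}\rfloor$. Since $\rho\le2b$, we have $m>\rho$ for large $n$. Subtract \eqref{eq:rook}, with $d=n-m-1$, from the inclusion-exclusion formula $|\symm_n(\BBB)|=\sum_s(-1)^sr_s(n-s)!$. The sum in the statement becomes
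\[
\sum_s(-1)^sr_s(n-s)!\cdot\Pr_{w\in\symm_{n-s}}[\lis(w)\le m].
\]
For fixed $s$, the probability tends to $F_{\mathrm{TW}}(z)$ and $r_s(n-s)!/n!=(|\BBB|/n)^s/s!+o(1)$. For all $s$ we have $r_s(n-s)!/n!\le b^s/s!$. By dominated convergence, the sum is $n!\,(e^{-|\BBB|/n}F_{\mathrm{TW}}(z)+o(1))$. In the same way $|\symm_n(\BBB)|=n!\,(e^{-|\BBB|/n}+o(1))$. Since $|\BBB|/n\le b$, the result follows.
\end{proof}

\section{Conclusion}
\label{sec:Conclusion}

Theorem~\ref{thm:main} determines the bulk of the Hilbert series to first order, and Theorem~\ref{thm:exact} determines its low degrees exactly. We do not obtain generators of $\gr\II(\symm_n(\BBB))$ in all degrees. The fluctuations are also unknown outside Corollary~\ref{cor:tw}. They must depend on more than $n$ and $D$, since a disjoint union of two complete bipartite graphs gives a sum of two independent Tracy--Widom variables.

\begin{problem}
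Suppose that each position is forbidden independently with a fixed probability. Does the Hilbert function of $\RRR(\symm_n(\BBB))$ have Tracy--Widom fluctuations of order $n^{1/6}$?
\end{problem}

Our sampling argument needs $D\to\infty$, although Lemma~\ref{lem:girth} concerns graphs of bounded degree.

\begin{problem}
Fix $D\ge3$, and let $E$ run through $D$-regular bipartite graphs whose girth tends to infinity. Is there a constant $c_D$ such that the Hilbert series of $\RRR(\symm_n(\BBB))$ is concentrated in degree $(1-c_D+o(1))n$?
\end{problem}

If these constants exist, then Theorem~\ref{thm:regular} shows that $c_D\sim2/\sqrt D$ as $D\to\infty$.

\end{document}
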